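\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def \K{\mathcal K}
\def \q{\mathfrak{q}}
\def \R{\mathbb{R}}
\def \T{\wedge}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof for $2$-complexes with prescribed Betti number]{A short proof of the signless Laplacian extremal theorem for 2-complexes with a prescribed second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
She, Fan and Song determined the pure two-dimensional complexes of largest signless Laplacian spectral radius with $n$ vertices and second Betti number $t$, for fixed $t\ge1$ and large $n$.
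We give a short proof of their theorem that uses only the rank--nullity theorem, the Perron--Frobenius theorem and sums of the eigenvalue equations.
The key step is to choose a vertex whose edges carry the largest total eigenvector weight; a weighted count shows that this vertex is the apex of a full cone.
The proof works for all $n\ge100$ and $1\le t\le n-3$, whereas the earlier argument requires $t=o(n^{1/4})$.
It also gives an explicit equation for the maximum, and it applies when the number of triangles is prescribed instead of the Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Maximizing the spectral radius of a graph with a given number of edges is a well-studied problem; see Brualdi and Hoffman \cite{BH} and Rowlinson \cite{Row}.
For connected graphs of a given order, the number of edges carries the same information as the first Betti number.
If the order is $n$ and this Betti number is $t\le n-2$, then the signless Laplacian spectral radius is maximized by a spanning star with $t$ further edges at one leaf \cite{CT,FTZ,TFZ}.
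This paper concerns the corresponding statement in dimension two.

Let $K$ be a two-dimensional simplicial complex, and let $B$ be the $(0,1)$-matrix recording which edges of $K$ lie in which triangles.
The \emph{signless Laplacian spectral radius} $\q_1(K)$ is the largest eigenvalue of $Q_1^{\rm up}(K)=BB^{\mathsf T}$.
We write $\beta_2(K)=\dim H_2(K;\R)$, and $\K(n,2,t)$ stands for the class of pure $2$-complexes with $n$ vertices and $\beta_2=t$.

Fan, She and Zhang \cite{FSZ} showed that the maximum of $\q_1$ on $\K(n,2,0)$ is $2n-3$, and that $\q_1\le 2n-3+t$ on $\K(n,2,t)$ for $1\le t\le n-3$; they proved versions of both results in every dimension.
Later work treats wheel-free complexes \cite{ZF}, conditions on the homology of links \cite{FZ}, and flag complexes \cite{XF}.
The maximizers in $\K(n,2,t)$ were found by She, Fan and Song \cite[Theorem 1.1]{SFS} for fixed $t\ge1$ and sufficiently large $n$.
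They extended the result to $t=o(n^{1/4})$, and pointed out that their structural reduction is the obstacle to covering all $t\le n-3$ \cite[Section 6]{SFS}.
We know of no other proof of their theorem.

We give a much shorter proof, which also removes this obstacle.
The notation follows \cite{SFS}.
On a set $V$ of $n$ vertices, the \emph{full cone} $\T_n^3$ with apex $u$ is the complex generated by all triples containing $u$.
Adjoining a family $M\subseteq\binom{V\setminus\{u\}}3$ of further triangles gives the complex $\T_n^3\cup M$.
The family $M$ is \emph{pairwise edge-intersecting} if $|F\cap G|=2$ for all distinct $F,G\in M$, and it is a \emph{star} if some pair lies in all of its members.
A star with $t\ge1$ members exists exactly when $t\le n-3$, and the resulting complex is denoted by $\T_n^{3,t}$.

For $n\ge4$ and $t\ge1$, let $\theta(n,t)$ be the solution $z>2n-3$ of
\begin{equation}\label{eq:theta}
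z-t-3=\frac{1}{z(z-n+2)}\left(8t+4+\frac{36t}{z-2n+3}\right).
\end{equation}
There is exactly one such solution, because on $(2n-3,\infty)$ the left side increases to infinity while the right side decreases from infinity to zero.

\begin{theorem}\label{thm:main}
Let $n\ge100$ and $1\le t\le n-3$.
Every $K\in\K(n,2,t)$ satisfies
\[
\q_1(K)\le\theta(n,t).
\]
The maximizers of $\q_1$ in $\K(n,2,t)$ are exactly the complexes $\T_n^3\cup M$ with $|M|=t$ and $M$ pairwise edge-intersecting, and they attain this bound.

Up to isomorphism, $\T_n^{3,t}$ is the only maximizer when $t\notin\{3,4\}$.
When $t\in\{3,4\}$ there is exactly one more, in which $M$ consists of $t$ of the four triples of a $4$-set.
\end{theorem}

Fixing $t$ in Theorem \ref{thm:main} gives \cite[Theorem 1.1]{SFS}.
Likewise, fixing $t$ in the next result gives the expansion $2n-3+9t/n^3+O_t(n^{-4})$ of \cite[Corollary 1.2]{SFS}.

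\begin{corollary}\label{cor:asymptotic}
For $n\ge100$ and $1\le t\le n-3$, with an absolute implied constant,
\[
\max_{K\in\K(n,2,t)}\q_1(K)=2n-3+\frac{18t}{n^2(2n-t)}+O(tn^{-4}).
\]
\end{corollary}

Homology enters our proof only through a bound on the number of triangles, so we also obtain a result of Brualdi--Hoffman type.

\begin{corollary}\label{cor:size}
Let $n\ge100$ and $1\le t\le n-3$.
Among all $2$-complexes with $n$ vertices and $\binom{n-1}2+t$ triangles, the maximizers of $\q_1$ are those described in Theorem \ref{thm:main}.
\end{corollary}

As in \cite{SFS}, we first find a full cone and then optimize the remaining triangles.
The main simplification is in the first stage.
There the proof in \cite{SFS} starts from a triangle of largest eigenvector weight, analyzes its second neighborhood case by case with the help of the $2$-cycles, and completes the cone by exchanging faces.
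We start instead from a \emph{vertex} $u$ of largest weight.
One identity shows that the missing triples through $u$ have, on average, at least a fixed fraction of the largest weight of a triple.
A second shows that, if $\q_1\ge2n-3$, their total weight is at most $3/(2n-3)$ times that of the triangles avoiding $u$.
Together with the bound on the number of triangles, these facts leave no room for a missing triple.
The complex is not assumed to be extremal or connected.

In the second stage we eliminate the cone variables from the eigenvalue equations by hand.
This is the idea of the Schur complement comparison in \cite[Section 5]{SFS}.
Working on edges makes the coefficients explicit, so the resolvent and the Johnson scheme used there are not needed.

\section{Preliminaries}

\subsection{Simplicial complexes and homology}
A \emph{$2$-complex} $K$ on a finite vertex set $V$ is a family of subsets of $V$, closed under taking subsets, whose largest members have size three.
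Its members of sizes two and three are its \emph{edges} and \emph{triangles}, and $S_2(K)$ is the set of triangles.
It is \emph{pure} if each member lies in a triangle.
The words \emph{pair} and \emph{triple} refer to arbitrary subsets of $V$ of these sizes, whether or not they belong to $K$; we write them as $xy$ and $xyz$.

With real coefficients, $H_2(K;\R)$ is the kernel of the boundary map $\partial_2[x,y,z]=[y,z]-[x,z]+[x,y]$.
The following bound is standard; compare \cite[Theorem 3.6]{SFS}.

\begin{lemma}\label{lem:count}
A $2$-complex $K$ on $n$ vertices satisfies
\[
|S_2(K)|\le\binom{n-1}2+\beta_2(K),
\]
with equality if $K$ contains a full cone $\T_n^3$.
\end{lemma}

\begin{proof}
We have $|S_2(K)|=\rank\partial_2+\beta_2(K)$.
The image of $\partial_2$ lies in the cycle space of the complete graph on $V$, whose dimension is $\binom n2-(n-1)=\binom{n-1}2$.
The $\binom{n-1}2$ triangles $uxy$ of a full cone have independent boundaries, since the edge $xy$ lies in only one of them.
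\end{proof}

\subsection{The signless Laplacian}\label{sec:eig}
We use the Perron--Frobenius theorem in the following form: the largest eigenvalue of a nonnegative symmetric matrix has a nonnegative eigenvector, which is positive if the matrix is irreducible.

Given a $2$-complex $K$ on $n$ vertices, put $\q=\q_1(K)>0$ and let $f\ne0$ be a nonnegative eigenvector of $Q_1^{\rm up}(K)$ for $\q$.
Extend $f$ by zero to the pairs that are not edges.
Define the \emph{weight} of a vertex and of a triple by
\[
\sigma(x)=\sum_{y\ne x}f(xy),
\qquad
g(xyz)=f(xy)+f(xz)+f(yz).
\]
Note that triples outside $K$ also have weights.
For a family $X$ of triples, $g(X)$ denotes its total weight.
The eigenvalue equation reads
\begin{equation}\label{eq:eig}
\q f(e)=\sum_{F\in S_2(K):\,e\subset F}g(F).
\end{equation}
It holds for every pair $e$, as both sides vanish when $e$ is not an edge.

\section{A full cone at the heaviest vertex}\label{sec:structure}

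This section shows that a complex with few triangles can reach the spectral radius $2n-3$ of the full cone only by containing it.

\begin{theorem}\label{thm:cone}
Let $n\ge100$ and $0\le t\le n-3$, and let $K$ be a $2$-complex with $n$ vertices and at most $\binom{n-1}2+t$ triangles.
If $\q_1(K)\ge2n-3$, then $K$ contains a full cone $\T_n^3$.
\end{theorem}

\begin{proof}
Put $\lambda=\q-n+4$, so that $\lambda>n$.
Choose a vertex $u$ maximizing $\sigma$, and scale $f$ so that $\sigma(u)=\lambda$.
Let $C$ be the family of all triples containing $u$, and put
\[
D=C\setminus S_2(K),\qquad M=S_2(K)\setminus C,\qquad k=|D|.
\]
Since $|C|=\binom{n-1}2$, we have $|M|\le k+t$.
We must show that $k=0$.

\emph{Step} 1: \emph{missing triples are heavy on average.}
The $n-2$ triples containing a pair $xy$ have total weight $(n-4)f(xy)+\sigma(x)+\sigma(y)$.
By \eqref{eq:eig}, those in $K$ contribute $\q f(xy)$.
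Writing $\mu(xy)\ge0$ for the contribution of those not in $K$, we get
\begin{equation}\label{eq:local}
\lambda f(xy)+\mu(xy)=\sigma(x)+\sigma(y).
\end{equation}
The right side is at most $2\lambda$.
Hence $f\le2$, and
\begin{equation}\label{eq:six}
g(F)\le6\quad\text{for every triple }F.
\end{equation}
For $x\ne u$, let $k_x$ be the number of members of $D$ containing $x$.
Each of them has weight at least $f(ux)$, so $k_xf(ux)\le\mu(ux)$.
Also $k_x\le n-2<\lambda$.
Therefore \eqref{eq:local} gives
\[
\lambda k_x=k_x\sigma(u)\le\lambda k_xf(ux)+k_x\mu(ux)\le2\lambda\mu(ux).
\]
Since $\sum_{x\ne u}k_x=2k$ and $\sum_{x\ne u}\mu(ux)=2g(D)$, summing over $x$ yields
\begin{equation}\label{eq:heavy}
k\le2g(D).
\end{equation}

\emph{Step} 2: \emph{their total weight is small.}
Let $h(e)$ be the number of members of $C$ containing the pair $e$; this is $n-2$ if $u\in e$, and $1$ otherwise.
Then $\sum_eh(e)f(e)=g(C)$.
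The sum of $h$ over the three pairs of a triple is $2n-3$ if the triple contains $u$, and $3$ otherwise.
Multiplying \eqref{eq:eig} by $h(e)$ and summing over all pairs $e$, we obtain
\begin{equation}\label{eq:global}
\q\,g(C)=(2n-3)\bigl(g(C)-g(D)\bigr)+3g(M).
\end{equation}
As $\q\ge2n-3$, it follows that $(2n-3)g(D)\le3g(M)$.
With \eqref{eq:heavy} and \eqref{eq:six}, this gives
\begin{equation}\label{eq:key}
(2n-3)k\le6g(M)\le36(k+t).
\end{equation}
If $n\ge18t+20$, then \eqref{eq:key} forces $k=0$.
In particular, the proof is already complete for fixed $t$ and large $n$.

\emph{Step} 3: \emph{the whole range $t\le n-3$.}
By \eqref{eq:key} and $n\ge100$, we have $k\le36(n-3)/(2n-39)<22$, so $|M|\le n+18$.
If $M$ is empty, then $k=0$ by \eqref{eq:key}.
Otherwise, let $F$ be a member of $M$ of largest weight.
It shares an edge with at most $|M|-1$ other members of $M$, and with at most three triangles containing $u$.
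Summing \eqref{eq:eig} over the edges of $F$ and using \eqref{eq:six}, we find
\[
\q\,g(F)\le3g(F)+(|M|-1)g(F)+18.
\]
Thus $g(F)\le18/(n-23)$, and $g(M)\le18(n+18)/(n-23)<28$.
Now \eqref{eq:key} gives $(2n-3)k<168$, so $k=0$.
\end{proof}

\begin{rmk}
The case $D=\emptyset$ of \eqref{eq:global} appears in the proof of \cite[Theorem 4.5]{SFS}, where it is used to estimate $\q$ after the cone has been found.
The vector $h$ is the Perron vector of the full cone.
Pairing the Perron vectors of two competing structures is a familiar device in spectral graph theory; see, for instance, \cite{Row}.
\end{rmk}

\section{The exact maximum within the cone class}\label{sec:exact}

We now treat complexes that contain a full cone.
The next lemma is an explicit form of \cite[Lemmas 5.1 and 5.2]{SFS}.

\begin{lemma}\label{lem:exact}
Let $n\ge4$ and $K=\T_n^3\cup M$ with $|M|=t\ge1$.
Then $\q_1(K)\le\theta(n,t)$, with equality if and only if $M$ is pairwise edge-intersecting.
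\end{lemma}

\begin{proof}
Let $u$ be the apex, and keep the notation of Section \ref{sec:eig}.
For all distinct $x,y\ne u$, the edges $ux$, $uy$ and $xy$ lie in a common triangle.
Hence $Q_1^{\rm up}(K)$ is irreducible and $f$ is positive.
Let $M_x$ and $M_{xy}$ be the sets of members of $M$ containing $x$ and $xy$, respectively.
For distinct $x,y\ne u$, equation \eqref{eq:eig} says that
\begin{equation}\label{eq:base}
(\q-1)f(xy)=f(ux)+f(uy)+g(M_{xy}).
\end{equation}
Equivalently, $(\q-1)g(uxy)=\q\bigl(f(ux)+f(uy)\bigr)+g(M_{xy})$.
Sum this over $y\notin\{u,x\}$.
The left side becomes $(\q-1)\q f(ux)$ by \eqref{eq:eig}, and the right side becomes $\q\bigl((n-3)f(ux)+\sigma(u)\bigr)+2g(M_x)$.
Thus
\begin{equation}\label{eq:spoke}
\q(\q-n+2)f(ux)=\q\,\sigma(u)+2g(M_x).
\end{equation}
Summing \eqref{eq:spoke} over the $n-1$ vertices $x\ne u$ gives
\begin{equation}\label{eq:apex}
\q(\q-2n+3)\sigma(u)=6g(M).
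\end{equation}
In particular, $\q>2n-3$.

For $F\in M$, sum \eqref{eq:base} over the three edges of $F$, and then substitute \eqref{eq:spoke} and \eqref{eq:apex}.
The result is
\begin{equation}\label{eq:reduced}
(\q-1)g(F)=2\sum_{x\in F}f(ux)+\sum_{xy\subset F}g(M_{xy})
=\sum_{G\in M}\varphi(|F\cap G|)\,g(G),
\end{equation}
where
\[
\varphi(j)=\binom j2+\frac1{\q(\q-n+2)}\left(4j+\frac{36}{\q-2n+3}\right).
\]
Clearly $\varphi(0)<\varphi(1)<\varphi(2)$.
Summing \eqref{eq:reduced} over $F\in M$ and dividing by $g(M)$, we obtain
\begin{align*}
\q-1&\le\varphi(3)+(t-1)\varphi(2)\\
&=t+2+\frac1{\q(\q-n+2)}\left(8t+4+\frac{36t}{\q-2n+3}\right).
\end{align*}
Since all weights are positive, equality holds exactly when $|F\cap G|=2$ for all distinct $F,G\in M$.
The inequality says that the left side of \eqref{eq:theta} is at most the right side at $z=\q$.
By the monotonicity of the two sides, $\q\le\theta(n,t)$, with the same condition for equality.
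\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:size}]
Let $\mathcal C$ be either $\K(n,2,t)$ or the class in Corollary \ref{cor:size}.
By Lemma \ref{lem:count}, every member of $\mathcal C$ has at most $\binom{n-1}2+t$ triangles, and the members containing a full cone are exactly the complexes $\T_n^3\cup M$ with $|M|=t$.
By Theorem \ref{thm:cone}, all other members satisfy $\q_1<2n-3<\theta(n,t)$.
Lemma \ref{lem:exact} now shows that $\q_1\le\theta(n,t)$ on $\mathcal C$, with equality exactly for the complexes $\T_n^3\cup M$ in which $M$ is pairwise edge-intersecting.
As $t\le n-3$, the complex $\T_n^{3,t}$ is one of them.

The isomorphism types come from the well-known description of pairwise edge-intersecting families, which we prove as in \cite{SFS}.
Suppose that such a family $M$ is not a star, and take distinct members $abc$ and $abd$.
A member not containing $ab$ meets both in two vertices, so it is $acd$ or $bcd$.
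There is at least one such member, and it forces $x\in\{c,d\}$ whenever $abx\in M$.
Hence $M$ consists of three or four of the triples of $\{a,b,c,d\}$.
Conversely, these families are pairwise edge-intersecting, and they form a single isomorphism type for each $t\in\{3,4\}$.

Finally, the vertices of $\T_n^3\cup M$ lying in more than $n-2$ triangles are the apex and the vertices covered by $M$.
For $t\in\{3,4\}$, there are $t+3\ge6$ of them if $M$ is a star, and five otherwise.
So the two maximizers are not isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymptotic}]
The maximum is $\theta=\theta(n,t)$, and \eqref{eq:theta} can be rewritten as
\[
\theta-(2n-3)=\frac{36t}{\theta(\theta-n+2)(\theta-t-3)-8t-4}.
\]
The denominator is at least $(2n-3)(n-1)(n-3)-8n$, so $\theta=2n+O(1)$.
As $2n-t>n$, the denominator therefore equals $2n^2(2n-t)\bigl(1+O(n^{-1})\bigr)$, and the expansion follows.
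\end{proof}

\begin{rmk}
We have not optimized the constant $100$, but Theorem \ref{thm:cone} needs some lower bound on $n$.
On five vertices, the seven triples not containing a given pair generate a complex with no full cone and with $\q_1=(9+\sqrt{33})/2>7$.
This complex has $\beta_2=2$ and is not a maximizer in $\K(5,2,2)$, so it leaves open whether Theorem \ref{thm:main} holds for all $n\ge t+3$.
\end{rmk}

\end{document}
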